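# A short proof of the asymptotic support theorem for planar isotropic Brownian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskamp proved that for a planar isotropic Brownian flow with positive top Lyapunov exponent, the time-scaled trajectories starting in a nontrivial compact connected set converge in probability, in the Hausdorff distance, to the set of $K$-Lipschitz paths starting at $0$. His proof builds on van Bargen's limit shape theorem. We give a short proof from the basic properties of the flow, using neither the shape theorem nor any earlier bound on the expansion speed. We define $K$ by the slowest curves and show that nothing moves faster, because a bounded number of translates of a slow curve surround a large disc. The proof also covers a vanishing top exponent, a case which Biskamp conjectured.

## 1. Introduction

An isotropic Brownian flow (IBF) moves every point of space along a Brownian motion, with correlations that are invariant under rigid motions. These flows go back to Itô [7] and Yaglom [16]. Their basic theory is due to Le Jan [9] and to Baxendale and Harris [1].

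A single particle travels a distance of order $\sqrt T$ in time $T$, but a connected set can spread at linear speed. Linear upper bounds were obtained by Cranston, Scheutzow and Steinsaltz [4], Lisei and Scheutzow [10] and Scheutzow [12], and linear lower bounds in [3] and [13]. Dolgopyat, Kaloshin and Koralov [5] identified the exact growth for periodic planar flows through a stable norm built from hitting times. Van Bargen [15] carried their method over to planar IBFs with positive top Lyapunov exponent, and obtained a limit shape which is a disc of deterministic radius $K$.

Individual trajectories were studied by Scheutzow and Steinsaltz [13], who showed that any sufficiently slow Lipschitz path is followed by some particle. Biskamp [2] found the sharp form of this on the linear scale. His theorem has an *upper bound*, that every scaled trajectory is close to a $K$-Lipschitz path, and a *lower bound*, that every such path is close to a scaled trajectory. His proof, the only one we know of, uses the shape theorem and hitting time estimates of [15], time reversal, the ball-chasing theorem of [13] and chaining.

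We prove the theorem without these tools. Let $K$ be the best mean speed in a fixed direction that can be guaranteed for all curves of unit size. A law of large numbers shows that every curve advances at speed at least $K$. By the definition of $K$, some curve advances at speed no more than $K$. After a small fraction of the available time, this slow curve has spread in all directions, so a bounded number of its translates surround a disc of macroscopic size. A homeomorphism cannot carry the disc beyond the curves that surround it. Hence $K$ is a speed limit for all particles at once, and both bounds follow quickly.

Several ingredients are borrowed. Gaining distance from a small piece of the set near its extreme point is the mechanism of [3, 13]. Taking the worst case over all curves, and using planar topology to compare initial sets, are ideas from [5, 15]. That the boundary of a set controls its expansion is used in [12]. The reduction to a time grid, the construction of a trajectory leg by leg and the final compactness argument follow [2]. The simplification comes from the definition of $K$ together with the comparison in Lemmas 5.1 and 5.2, which is in the spirit of circuit constructions in planar percolation.

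Section 2 collects preliminaries and Section 3 states the theorem. Section 4 introduces $K$. The upper bound is proved in Section 5.1 and the lower bound in Section 5.2. Two elementary estimates are proved in the appendices.

## 2. Preliminaries

We write $D_r(x)$ for the closed disc of radius $r$ about $x$, and $D_r=D_r(0)$. A *continuum* is a nonempty compact connected set. It is *nontrivial* if it has more than one point. "With high probability" means with probability tending to $1$ as the time parameter tends to infinity.

### 2.1. Isotropic Brownian flows

Let $(\varphi_{s,t})$ be an IBF on $\mathbf R^2$ with covariance tensor $b$. We make the standing assumptions of [2]: $b$ is smooth, $b(0)=I$, and $b(x)\to0$ as $|x|\to\infty$. Put $\varphi_t=\varphi_{0,t}$, and let $\mathcal F_t$ be generated by the flow up to time $t$. We use the following standard facts [1, 8, 9].

The maps $\varphi_{s,t}$ are smooth diffeomorphisms, jointly continuous in time and space, and $\varphi_{s,u}=\varphi_{t,u}\circ\varphi_{s,t}$. The flow $(\varphi_{s,s+t})_{t\ge0}$ is independent of $\mathcal F_s$ and has the law of $(\varphi_t)_{t\ge0}$. This law is invariant under conjugation by rigid motions. Each $t\mapsto\varphi_t(x)$ is a standard planar Brownian motion.

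For $x\ne y$, the difference $\varphi_t(x)-\varphi_t(y)$ is a driftless diffusion on $\mathbf R^2\setminus\{0\}$ with diffusion matrix $2(I-b(z))$. The eigenvalues of $b(z)$ are the longitudinal and transverse covariances $B_L(|z|)$ and $B_N(|z|)$. They are smaller than $1$ for $z\ne0$, and as $r\to0$,

$$1-B_L(r)=\tfrac12\beta_Lr^2+O(r^4),\qquad 1-B_N(r)=\tfrac12\beta_Nr^2+O(r^4),\tag{2.1}$$

where $\beta_L,\beta_N>0$. The distance $\rho_t=|\varphi_t(x)-\varphi_t(y)|$ solves

$$d\rho_t=\sqrt{2(1-B_L(\rho_t))}\,dW_t+\frac{1-B_N(\rho_t)}{\rho_t}\,dt,\tag{2.2}$$

and its law depends only on $|x-y|$. The top Lyapunov exponent is $\mu_1=(\beta_N-\beta_L)/2$.

The next two lemmas are proved in the appendices. The second is the only place where the sign of $\mu_1$ enters.

**Lemma 2.1.** *Let $R_t=\max_{x\in D_1}|\varphi_t(x)|$. There is a constant $C_0$ such that $\mathbf E R_t^2\le C_0^2t^2$ for all $t\ge1$.*

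**Lemma 2.2.** *If $\mu_1\ge0$, then for fixed $\rho_0>0$ and $s\ge1$,*
$$\sum_{k=0}^{n-1}\mathbf P(\rho_{ks}\le2)=o(n)\qquad(n\to\infty).$$

### 2.2. Time-scaled trajectories

For a compact set $\mathcal X\subset\mathbf R^2$ and $T>0$, let

$$F_T(\mathcal X)=\bigl\{[0,1]\ni u\mapsto T^{-1}\varphi_{uT}(x)\;:\;x\in\mathcal X\bigr\}.$$

Let $\operatorname{Lip}_0(K)$ be the set of $K$-Lipschitz maps $f:[0,1]\to\mathbf R^2$ with $f(0)=0$. Both sets are compact in the supremum norm. We write $d$ for the distance in that norm and $d_H$ for the associated Hausdorff distance.

## 3. Main theorem

**Theorem 3.1.** *Let $\varphi$ be a planar IBF with $\mu_1\ge0$. There is a deterministic $K\in(0,\infty)$ such that, for every nontrivial continuum $\mathcal X\subset\mathbf R^2$ and every $\varepsilon>0$,*
$$\lim_{T\to\infty}\mathbf P\bigl(d_H(F_T(\mathcal X),\operatorname{Lip}_0(K))>\varepsilon\bigr)=0.$$

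For $\mu_1>0$ this is Theorem 3.1 of [2], and the two constants agree because limits in probability are unique. The case $\mu_1=0$ is conjectured in [2, Section 2.1]. From now on we assume $\mu_1\ge0$.

## 4. The expansion speed

For a nonempty compact set $A$ and a unit vector $e$, put

$$h(A,e)=\max_{x\in A}\langle x,e\rangle,\qquad h(A)=h(A,e_1),\qquad h_t(A)=h(\varphi_t(A)).$$

The *rightmost point* of $A$ is its lexicographically largest point. For $r>0$, let $\mathcal C_r$ be the family of continua $\gamma$ with $0\in\gamma$ and $\max_{x\in\gamma}|x|=r$.

We use the boundary bumping theorem [11, Chapter V] in the following form. If a continuum $A$ contains $x$ and is not contained in $D_1(x)$, then the component of $x$ in $A\cap D_1(x)$ meets $\partial D_1(x)$. Thus

$$x\in A\not\subset D_1(x)\quad\Longrightarrow\quad x+\gamma\subset A\ \text{ for some }\gamma\in\mathcal C_1.\tag{4.1}$$

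Define

$$m(s)=\inf_{\gamma\in\mathcal C_1}\mathbf E\,h_s(\gamma),\qquad K=\sup_{s\ge1}\frac{m(s)}s.$$

**Lemma 4.1.** *We have $m(s)\ge0$ for all $s$, and $0<K\le C_0$.*

*Proof.* Lemma 2.1 gives $K\le C_0$. Every $\gamma\in\mathcal C_1$ contains $0$ and a point $y$ with $|y|=1$, so

$$h_s(\gamma)\ge\langle\varphi_s(0),e_1\rangle+\langle\varphi_s(y)-\varphi_s(0),e_1\rangle^+.$$

The first term has mean zero, so $m(s)\ge0$. For $s=1$, the mean of the second term is continuous in $y$, by dominated convergence with bound $2R_1$. It is also positive. Indeed, $\varphi_t(y)-\varphi_t(0)$ has a smooth positive definite diffusion matrix on the connected set $\mathbf R^2\setminus\{0\}$, so at time $1$ it lies in any given nonempty open set with positive probability [14]. Compactness of the unit circle gives $m(1)>0$. ∎

The next lemma says that every continuum advances at speed at least $K$.

**Lemma 4.2.** *For each $r>0$,*
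$$\sup_{\gamma\in\mathcal C_r}\mathbf E\,(Kt-h_t(\gamma))^+=o(t)\qquad(t\to\infty).$$

*Proof.* Fix $s\ge1$ and $\gamma\in\mathcal C_r$. Let $\rho$ be the distance process of $0$ and a point of $\gamma$ of modulus $r$. Let $x_k$ be the rightmost point of $A_k=\varphi_{ks}(\gamma)$, and set

$$\xi_k=h\bigl(\varphi_{ks,(k+1)s}(A_k\cap D_1(x_k))-x_k\bigr).$$

Then $h_{(k+1)s}(\gamma)\ge h_{ks}(\gamma)+\xi_k$.

Given $\mathcal F_{ks}$, the variable $\xi_k$ has the law of $h_s(A')$ for the fixed set $A'=(A_k-x_k)\cap D_1$. This set contains $0$. If $\rho_{ks}>2$, then $A_k\not\subset D_1(x_k)$, so by (4.1) it contains a member of $\mathcal C_1$. Hence

$$\mathbf E[\xi_k\mid\mathcal F_{ks}]\ge m(s)\mathbf 1_{\{\rho_{ks}>2\}},\qquad \mathbf E\xi_k^2\le C_0^2s^2.$$

Let $ns\le t<(n+1)s$. Following the particle $x_n$ from time $ns$ to time $t$ gives

$$h_t(\gamma)\ge\sum_{k<n}\xi_k+\zeta,$$

where $\zeta$ is a centred Gaussian variable of variance at most $s$. The martingale differences $\xi_k-\mathbf E[\xi_k\mid\mathcal F_{ks}]$ are orthogonal, so

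$$\mathbf E\,(n\,m(s)-h_t(\gamma))^+\le C_0s\sqrt n+m(s)\sum_{k<n}\mathbf P(\rho_{ks}\le2)+\sqrt s.$$

The right side is the same for all $\gamma\in\mathcal C_r$, and it is $o(n)$ by Lemma 2.2. Therefore

$$\limsup_{t\to\infty}\frac1t\sup_{\gamma\in\mathcal C_r}\mathbf E\,(Kt-h_t(\gamma))^+\le K-\frac{m(s)}s.$$

The right side can be made arbitrarily small by the choice of $s$. ∎

The family $\mathcal C_r$ is rotation invariant. By isotropy and Markov's inequality, for all $r,\varepsilon>0$ and every unit vector $e$,

$$\inf_{\gamma\in\mathcal C_r}\mathbf P\bigl(h(\varphi_t(\gamma),e)\ge(K-\varepsilon)t\bigr)\to1\qquad(t\to\infty).\tag{4.2}$$

Lemma 4.2 also provides slow continua.

**Lemma 4.3.** *There are $\gamma_t\in\mathcal C_1$, $t\ge1$, such that $\mathbf P(h_t(\gamma_t)>(K+\varepsilon)t)\to0$ for every $\varepsilon>0$.*

*Proof.* Choose $\gamma_t$ with $\mathbf Eh_t(\gamma_t)\le m(t)+1\le Kt+1$. Then

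$$\mathbf E\,(h_t(\gamma_t)-Kt)^+\le1+\mathbf E\,(Kt-h_t(\gamma_t))^+=o(t),$$

and Markov's inequality applies. ∎

## 5. Proof of Theorem 3.1

We prove the two bounds for $\mathcal X\in\mathcal C_r$, with $r>0$ arbitrary. A translation gives the general case in Section 5.3.

### 5.1. Upper bound

**Theorem 5.1.** *For $\mathcal X\in\mathcal C_r$, we have $\sup_{g\in F_T(\mathcal X)}d(g,\operatorname{Lip}_0(K))\to0$ in probability.*

The main task is to pass from the slow continua of Lemma 4.3 to discs whose radius is proportional to time. This rests on a deterministic fact.

**Lemma 5.1.** *For each $c>0$ there is an integer $N$ with the following property. Let $\ell>0$, and let $A\subset D_\ell$ be a continuum with $h(A,e)\ge c\ell$ for all unit vectors $e$. Then there are $z_1,\dots,z_N\in D_{N\ell}$ such that every homeomorphism $\psi$ of $\mathbf R^2$ satisfies*
$$h(\psi(D_\ell))\le\max_j h(\psi(A+z_j)).$$

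*Proof.* By scaling, let $\ell=1$. For every unit vector $e$, the difference set $A-A$ contains a vector whose inner product with $e$ is at least $2c$. Choose such a vector $v$ for $e=e_1$, and then such a vector $w$ for an $e$ perpendicular to $v$. Then $|v|,|w|\le2$ and $|\det(v,w)|\ge4c^2$.

Fix an integer $M>3/(2c^2)$. The sides of the parallelogram

$$\Pi=\{\alpha v+\beta w:|\alpha|,|\beta|\le M\}$$

are at distance at least $2Mc^2>3$ from the origin. Let $z_1,\dots,z_N$, with $N=8M$, be the points of $\mathbf Zv+\mathbf Zw$ on $\partial\Pi$, in cyclic order and indexed modulo $N$. They lie in $D_N$. Since $z_{j+1}-z_j\in A-A$, there is a point $p_j\in(A+z_j)\cap(A+z_{j+1})$.

Let $0<\eta<1$. The open $\eta$-neighbourhood of $A+z_j$ is connected, so it contains a path from $p_{j-1}$ to $p_j$. Together these paths form a loop $\Gamma$. The $j$th path lies in $D_2(z_j)$. So does the arc of $\partial\Pi$ that runs through $z_j$ between the midpoints of $[z_{j-1},z_j]$ and $[z_j,z_{j+1}]$. The discs $D_2(z_j)$ are convex and miss $D_1$, so linear interpolation deforms $\Gamma$ into $\partial\Pi$ without touching $D_1$.

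Thus $\Gamma$ winds around $D_1$, and $D_1$ lies in a bounded component $U$ of $\mathbf R^2\setminus\Gamma$. Since $\psi(U)$ is open, the maximum of $\langle\psi,e_1\rangle$ over $\overline U$ is attained on $\partial U\subset\Gamma$. Hence $h(\psi(D_1))\le h(\psi(\Gamma))$. Now let $\eta\to0$. ∎

**Lemma 5.2.** *For each $\varepsilon>0$ there is $\delta\in(0,\varepsilon]$ such that*
$$\mathbf P\bigl(h_t(D_{\delta t})>(K+\varepsilon)t\bigr)\to0\qquad(t\to\infty).$$

*Proof.* Take $N$ from Lemma 5.1 with $c=K/(4C_0)$. Fix $\theta>0$ with $(K+1+2C_0N)\theta\le\varepsilon$, and put

$$\delta=2C_0\theta,\qquad s=\theta t,\qquad \ell=\delta t=2C_0s,\qquad\lambda=K(s+t)+s.$$

Then $\delta\le\varepsilon$ and $\lambda+N\ell\le(K+\varepsilon)t$. Let $\gamma=\gamma_{s+t}$ be the slow continuum of Lemma 4.3, so that

$$p_t:=\mathbf P(h_{s+t}(\gamma)>\lambda)\to0.$$

Let $G$ be the event that $\varphi_s(\gamma)$ satisfies the hypotheses of Lemma 5.1. We claim that $\mathbf P(G)\ge1/2$ for large $t$. By Lemma 2.1, $\varphi_s(\gamma)\subset D_\ell$ with probability at least $3/4$, and in that case $e\mapsto h(\varphi_s(\gamma),e)$ is $\ell$-Lipschitz. By (4.2), with high probability this function is at least $3Ks/4=3c\ell/2$ on a fixed finite $(c/2)$-net of the unit circle. When both events occur it is at least $c\ell$ everywhere, which proves the claim.

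For a nonrandom compact set $A$, write $\pi(A)=\mathbf P(h_t(A)>\lambda)$. Independence of increments gives $p_t=\mathbf E\,\pi(\varphi_s(\gamma))$. So there is an outcome in $G$ for which $A=\varphi_s(\gamma)$ satisfies $\pi(A)\le2p_t$.

Fix this set $A$, now regarded as nonrandom, and the points $z_j$ that Lemma 5.1 assigns to it. By translation invariance, $h_t(A+z_j)$ has the law of $h_t(A)+\langle z_j,e_1\rangle$. Therefore

$$\mathbf P\bigl(h_t(D_\ell)>\lambda+N\ell\bigr)\le\sum_{j=1}^N\mathbf P\bigl(h_t(A+z_j)>\lambda+N\ell\bigr)\le N\pi(A)\le2Np_t\to0.\qquad∎$$

We extend this bound to all directions, all intermediate times and larger discs.

**Lemma 5.3.** *For all $\varepsilon,L>0$, with high probability as $t\to\infty$,*
$$|\varphi_u(x)-x|\le(K+\varepsilon)t\qquad\text{for all }x\in D_{Lt}\text{ and }0\le u\le t.$$

*Proof.* For any compact $A$ and any $\lambda$, we have the reflection inequality

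$$\mathbf P\Bigl(\max_{u\le t}h_u(A)>\lambda\Bigr)\le2\,\mathbf P(h_t(A)>\lambda).\tag{5.1}$$

By continuity it suffices to check this for finitely many times $u$. At the first of them with $h_u(A)>\lambda$, follow the rightmost point of $\varphi_u(A)$. It continues as a Brownian motion, so with conditional probability at least $1/2$ it is at least as far to the right at time $t$. This proves (5.1).

Take $\delta$ from Lemma 5.2 with $\varepsilon/3$ in place of $\varepsilon$. Choose finitely many unit vectors $e$ such that the half-planes $\{\langle y,e\rangle\le K+\varepsilon/3\}$ intersect in a subset of $D_{K+2\varepsilon/3}$. By Lemma 5.2, (5.1) and isotropy, with high probability

$$\varphi_u(D_{\delta t})\subset D_{(K+2\varepsilon/3)t}\qquad\text{for all }u\le t.$$

Since $\delta\le\varepsilon/3$, this gives the asserted bound for $x\in D_{\delta t}$. Finally, $D_{Lt}$ is covered by a number of translates of $D_{\delta t}$ that does not depend on $t$. Translation invariance and a union bound finish the proof. ∎

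*Proof of Theorem 5.1.* Fix $n\ge1$ and put $t=T/n$, with $T$ so large that $r\le Kt$. Apply Lemma 5.3, with $\varepsilon=K/n$ and $L=2Kn$, to each of the flows $(\varphi_{kt,kt+u})_{u\ge0}$, $0\le k<n$. With high probability all $n$ conclusions hold.

In that case, induction on $k$ gives $|\varphi_{kt}(x)|\le(2k+1)Kt\le Lt$ for all $x\in\mathcal X$ and $k<n$. Hence every $g\in F_T(\mathcal X)$ satisfies $|g(0)|\le K/n$ and

$$|g(u)-g(k/n)|\le\Bigl(1+\frac1n\Bigr)\frac Kn\qquad\text{for }\frac kn\le u\le\frac{k+1}n,\quad 0\le k<n.$$

Let $\hat g$ be the linear interpolation of $g-g(0)$ at the times $k/n$. Then $\|g-\hat g\|_\infty\le5K/n$. The path $f=\hat g/(1+1/n)$ belongs to $\operatorname{Lip}_0(K)$, and $\|\hat g-f\|_\infty\le K/n$. So with high probability every $g\in F_T(\mathcal X)$ is within $6K/n$ of $\operatorname{Lip}_0(K)$. Since $n$ is arbitrary, the theorem follows. ∎

### 5.2. Lower bound

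**Theorem 5.2.** *For $\mathcal X\in\mathcal C_r$, we have $\sup_{f\in\operatorname{Lip}_0(K)}d(f,F_T(\mathcal X))\to0$ in probability.*

A particle that advances at speed $K$ in a prescribed direction, while obeying the speed limit $K$, cannot move sideways. Repeating this observation lets us follow polygons.

**Lemma 5.4.** *Let $r,\varepsilon>0$, let $v_1,\dots,v_n$ be unit vectors, and put $y_k=K(v_1+\dots+v_k)$, with $y_0=0$. Then, as $t\to\infty$,*
$$\inf_{\gamma\in\mathcal C_r}\mathbf P\bigl(\exists x\in\gamma:\ |\varphi_{kt}(x)-ty_k|\le\varepsilon t\text{ for }0\le k\le n\bigr)\to1.$$

*Proof.* We use induction on $n$, for all $r$, $\varepsilon$ and choices of vectors at once. The condition for $k=0$ holds whenever $t\ge r/\varepsilon$, which settles $n=0$.

Let $n\ge1$, and choose $\eta\in(0,K/2)$ with $4K\eta+\eta^2\le\varepsilon^2/4$. By (4.2), Lemma 5.3 and the fact that $\varphi_t(0)$ is Brownian, the event

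$$h(\varphi_t(\gamma),v_1)\ge(K-\eta)t,\qquad\varphi_t(\gamma)\subset D_{(K+\eta)t},\qquad|\varphi_t(0)|\le Kt/4$$

has high probability, uniformly in $\gamma\in\mathcal C_r$. Condition on $\mathcal F_t$ and suppose that it occurs. Take $z\in\varphi_t(\gamma)$ with $\langle z,v_1\rangle\ge(K-\eta)t$. Then

$$|z-ty_1|^2\le\bigl((K+\eta)^2-2K(K-\eta)+K^2\bigr)t^2=(4K\eta+\eta^2)t^2\le(\varepsilon t/2)^2.$$

Also $|z-\varphi_t(0)|\ge Kt/4>1$ for large $t$. By (4.1), $z+\gamma'\subset\varphi_t(\gamma)$ for some $\gamma'\in\mathcal C_1$.

Under the conditioning, $z$ and $\gamma'$ are fixed, and the flow $x'\mapsto\varphi_{t,t+u}(z+x')-z$, $u\ge0$, has the law of $\varphi$. Apply the induction hypothesis to it, with parameters $1$, $\varepsilon/2$ and $v_2,\dots,v_n$. With conditional probability tending to $1$, uniformly in $\gamma'$, there is $x'\in\gamma'$ such that

$$|\varphi_{t,kt}(z+x')-z-t(y_k-y_1)|\le\varepsilon t/2\qquad(1\le k\le n).$$

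The point $x=\varphi_t^{-1}(z+x')$ lies in $\gamma$ and has the required property. ∎

*Proof of Theorem 5.2.* The set $\operatorname{Lip}_0(K)$ is compact and $f\mapsto d(f,F_T(\mathcal X))$ is $1$-Lipschitz. It therefore suffices to treat a single $f\in\operatorname{Lip}_0(K)$.

Fix $n$. We choose $v_1,\dots,v_n$ successively so that $|y_k/n-f(k/n)|\le K/n$ for all $k$. If this holds for some $k<n$, then $f((k+1)/n)$ is within $2K/n$ of $y_k/n$. A step of length exactly $K/n$ towards it, in any direction if the two points coincide, ends within $K/n$ of it.

Apply Lemma 5.4 with $t=T/n$ and $\varepsilon=K$. With high probability, some $g\in F_T(\mathcal X)$ satisfies

$$|g(k/n)-f(k/n)|\le2K/n\qquad(0\le k\le n).$$

By Theorem 5.1, with high probability every member of $F_T(\mathcal X)$ is within $K/n$ of $\operatorname{Lip}_0(K)$. Then $g$ varies by at most $3K/n$ on each grid interval, while $f$ varies by at most $K/n$. So $\|g-f\|_\infty\le6K/n$ with high probability, and $n$ is arbitrary. ∎

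### 5.3. Proof of Theorem 3.1

Let $\mathcal X$ be a nontrivial continuum and $x_0\in\mathcal X$. Then $\mathcal X-x_0\in\mathcal C_r$ for some $r>0$. By translation invariance, $F_T(\mathcal X)$ has the law of $F_T(\mathcal X-x_0)+x_0/T$. Theorems 5.1 and 5.2 give the asserted convergence, and $0<K<\infty$ by Lemma 4.1. ∎

## Appendix A. A moment bound

Lemma 2.1 is a weak form of the linear upper bound of [4]. We prove it with a Sobolev inequality. The constant $C$ may change from line to line.

*Proof of Lemma 2.1.* By (2.1) and boundedness, $1-B_L(r)$ and $1-B_N(r)$ are at most $Cr^2$ for all $r$. Itô's formula applied to (2.2), with localization and Gronwall's lemma, gives $\mathbf E\rho_t^8\le e^{Ct}\rho_0^8$. Apply Fatou's lemma to difference quotients, and recall that $\varphi_t(x)$ is Brownian. For $x\in D_1$ and $t\ge1$ we obtain

$$\mathbf E\|\nabla\varphi_t(x)\|^8\le e^{Ct},\qquad\mathbf Ee^{8|\varphi_t(x)|}\le e^{Ct}.$$

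Morrey's inequality [6, Section 5.6] gives

$$\max_{D_1}|f|^4\le C\int_{D_1}\bigl(|f|^4+|\nabla f|^4\bigr)$$

for Lipschitz $f$. Take $f=e^{|\varphi_t|}$, for which $|\nabla f|\le f\|\nabla\varphi_t\|$. The Cauchy–Schwarz inequality yields $\mathbf Ee^{4R_t}\le e^{Ct}$. Hence $\mathbf P(R_t>Ct+v)\le e^{-4v}$ for $v\ge0$, and the lemma follows. ∎

## Appendix B. An estimate on the two-point motion

*Proof of Lemma 2.2.* Put $q=(1-B_N)/(1-B_L)$. Let $\sigma$ be the scale function of (2.2), given by

$$\sigma(1)=0,\qquad\sigma'(r)=\exp\Bigl(-\int_1^r\frac{q(v)}v\,dv\Bigr).$$

Since $\rho$ stays in $(0,\infty)$, the process $\sigma(\rho_t)$ is a continuous local martingale. By the Dambis–Dubins–Schwarz theorem there is a Brownian motion $\widetilde W$ such that

$$\sigma(\rho_t)-\sigma(\rho_0)=\widetilde W_{V_t},\qquad V_t=\int_0^t2(1-B_L(\rho_u))\,\sigma'(\rho_u)^2\,du.$$

As $r\to\infty$ we have $q(r)\to1$, so $\sigma'(r)\to0$ and $\sigma(r)=o(r)$. The variables $T^{-1/2}\max_{t\le T}\rho_t$, $T\ge1$, are tight, because both particles are Brownian. As $\sigma$ is increasing, it follows that $T^{-1/2}\max_{u\le V_T}\widetilde W_u\to0$ in probability. Thus, for all $\varepsilon,\delta>0$,

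$$\mathbf P(V_T\ge\varepsilon T)\le\mathbf P\Bigl(\max_{u\le\varepsilon T}\widetilde W_u\le\delta\sqrt T\Bigr)+o(1)\le\frac\delta{\sqrt\varepsilon}+o(1).$$

So $V_T/T\to0$ in probability.

As $r\to0$ we have $q(r)=\beta_N/\beta_L+O(r^2)$, and $\beta_N/\beta_L\ge1$ because $\mu_1\ge0$. Hence $\sigma'(r)\ge c/r$ on $(0,1]$ for some $c>0$. By (2.1), the integrand of $V$ is therefore bounded away from zero when $\rho_u\le10$. Bounded convergence gives

$$\int_0^T\mathbf P(\rho_u\le10)\,du=o(T).$$

It remains to pass to discrete times. For $0\le u\le1$, each particle has mean displacement at most $\sqrt2$ in time $u$. So $\mathbf E[\rho_{t+u}\mid\mathcal F_t]\le2+2\sqrt2<5$ on $\{\rho_t\le2\}$, and Markov's inequality gives $\mathbf P(\rho_t\le2)\le2\,\mathbf P(\rho_{t+u}\le10)$. Since $s\ge1$, integrating over $u$ and summing over $t=ks$ yields

$$\sum_{k<n}\mathbf P(\rho_{ks}\le2)\le2\int_0^{ns}\mathbf P(\rho_u\le10)\,du=o(n).\qquad∎$$
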